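\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OP}{\mathrm{OP}}

\title{A Short Analysis of On-Line Difference Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A player watches $n$ distinct values arrive in random order and tries to
choose a low value and then a high value whose ranks are far apart. Kao and
Tate found optimal on-line algorithms for one such pair and for arbitrarily
many pairs. We give short, self-contained proofs of both of their theorems.

For one pair, the original bound of $n-14.48$ on the expected gain rests on
the solution of the expected-rank secretary problem. We use no result about
that problem. A little random noise turns the relative ranks into independent
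uniform numbers, and a two-line induction then shows that the optimal expected
gain exceeds $n-14$.

For many pairs, a single identity gives both the optimality of Kao and Tate's
algorithm and its exact expected gain, which is $n^2/8-\Theta(n\log n)$.
\end{abstract}

\section{Introduction}

This paper concerns the problem of choosing low and high items from an on-line
sequence so that their difference in rank is large. There are $n\ge2$ items,
and their \emph{final ranks} $r_1,\ldots,r_n$ form a uniformly random
permutation of $\{1,\ldots,n\}$. At step $i$ the player learns only $x_i$, the
rank of item $i$ among the first $i$ items. Permutations correspond bijectively
to sequences with $1\le x_i\le i$, so the $x_i$ are independent and $x_i$ is
uniform on $\{1,\ldots,i\}$. An item can be selected only when it arrives. We
allow the player to use private random numbers, independent of the input.

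Kao and Tate~\cite{KT} introduced this model as an abstraction of buying and
selling an asset, and studied two games.
\begin{itemize}
\item Single pair selection: The player makes a low selection at a step $\ell$
and a high selection at a step $h>\ell$, and earns $r_h-r_\ell$.
\item Multiple pair selection: The player selects any number of pairs, at
steps $\ell_1<h_1<\ell_2<h_2<\cdots$, and earns $\sum_j(r_{h_j}-r_{\ell_j})$.
\end{itemize}

The first game is a relative of the secretary problem in which one minimizes
the expected rank of a single choice~\cite{Lindley}. Chow, Moriguti, Robbins,
and Samuels~\cite{CMRS} proved that the optimal expected rank there increases
to $3.8695\ldots$, and Kao and Tate apply this theorem to each half of the
input. Other rules with bounded expected rank were analyzed by Rubin and
Samuels~\cite{RS}, by Ajtai, Megiddo, and Waarts~\cite{AMW} for several
choices, and by Krieger and Samuel-Cahn~\cite{KS}, whose thresholds have
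essentially the same shape as those used below. A much easier problem, solved
by Moser~\cite{Moser}, is to choose one of several independent uniform numbers.
For its extensions to several choices, see Gilbert and Mosteller~\cite{GM} and
Haggstrom~\cite{Haggstrom}. The second game has a counterpart with independent,
identically distributed prices, studied by Correa et al.~\cite{Correa} and by
Rajput, Chiplunkar, and Vaish~\cite{RCV}.

In both games we work with the normalized relative ranks
\[ Y_i=\frac{x_i}{i+1}, \]
which are independent and have mean $\frac12$. It is classical that $(n+1)Y_i$
is the expected final rank of item $i$ at the moment it
arrives~\cite{Lindley,CMRS,KT}; see~\cite{GMZ} for a general treatment of such
reductions. Consequently, every on-line strategy in either game satisfies
\begin{equation}\label{eq:score}
 E[\text{profit}]=(n+1)\,E\Bigl[\sum_j (Y_{h_j}-Y_{\ell_j})\Bigr].
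\end{equation}
Appendix~\ref{app} contains a proof. No result from the literature is assumed
in any of our arguments.

For the first game, we prove that Kao and Tate's algorithm is optimal and has
expected profit greater than $n-14$, slightly improving their $n-14.48$. The
simplification is to bypass the secretary problem. The standard device of
spreading a discrete variable over an interval replaces $Y_i$ by a uniform
number at distance at most $1/i$. Once the first third of the input has gone
by, this changes the expected profit by at most $6$. What remains is a
two-choice version of Moser's problem, in which a loss below $9$ is easy to
achieve.

For the second game, Kao and Tate compute the profit of their algorithm by
conditioning on its state, and then prove optimality by a four-case exchange
argument over an ordering of all permutations. We keep their division of the
profit among unit time intervals, and obtain both results by maximizing each
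term separately. Rajput et al.~\cite{RCV} argue in this way for identically
distributed prices. Our part is only to observe that \eqref{eq:score} makes the
same reasoning available for ranks.

\section{Single Low/High Selection}
\label{sec:single}

We first recall the algorithm of~\cite{KT}. Set $R_n(n)=\frac{n+1}2$ and
$P_n(n)=0$, and for $i<n$ define
\begin{align*}
 R_n(i)&=E\bigl[\max\{(n+1)Y_i,\ R_n(i+1)\}\bigr],\\
 P_n(i)&=E\bigl[\max\{R_n(i+1)-(n+1)Y_i,\ P_n(i+1)\}\bigr].
\end{align*}
The algorithm makes its low selection at the first step $i<n$ at which the
first term attains the maximum defining $P_n(i)$. It makes its high selection
at the first later step at which the first term attains the maximum defining
$R_n(i)$, or at step $n$ if there is no such step. Solving these two conditions
for $x_i$ gives the thresholds ${\cal L}_n(i)$ and ${\cal H}_n(i)$
of~\cite{KT}.

As in~\cite{KT}, the value $P_n(n)=0$ lets the player finish without selecting
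anything. To make a pair compulsory, force the low selection at step $n-1$ and
put $P_n(n-1)=0$. The proofs below hold under either convention.

To bound the profit we will not solve these recurrences. We use instead an
explicit rule for independent uniform numbers.

\begin{lemma}\label{lem:uniform}
Suppose that $m\ge3$ independent numbers $U_i$, uniform on $[0,1]$, arrive one
at a time. There is an on-line rule that always selects two of them, at steps
$\ell<h$, and satisfies
\[ E[U_h-U_\ell]\ge 1-\frac{6}{m+2}. \]
\end{lemma}

\begin{proof}
When $j$ numbers remain, counting the current number $U$, let $p=2/(j+1)$. If
nothing has been selected, take $U$ as the low selection when $U\le 2p$. If
only the low selection has been made, take $U$ as the high selection when
$1-U\le p$. Since $2p=1$ at $j=3$ and $p=1$ at $j=1$, both selections are
always made.

For $j\ge1$, let $a_j$ be the expectation of $1-U_h$ when $j$ numbers remain
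and only the low selection has been made. For $j\ge3$, let $b_j$ be the
expectation of $U_\ell+(1-U_h)$ when $j$ numbers remain and nothing has been
selected. We show by induction that
\[ a_j\le\frac{2}{j+2}\qquad\text{and}\qquad b_j\le\frac{6}{j+2}. \]
The induction hypothesis reads $a_{j-1}\le p$ and $b_{j-1}\le3p$. Conditioning
on the current number gives
\begin{align*}
 a_j&=\tfrac12p^2+(1-p)\,a_{j-1}\le p-\tfrac12p^2,\\
 b_j&=\tfrac12(2p)^2+2p\,a_{j-1}+(1-2p)\,b_{j-1}
     \le 3p-2p^2\le 3\bigl(p-\tfrac12p^2\bigr).
\end{align*}
These lines also cover the base cases, since the undefined terms $a_0$ and
$b_2$ have coefficient zero. Now $p-\frac12p^2=2j/(j+1)^2\le2/(j+2)$, which
completes the induction. Finally, $E[U_h-U_\ell]=1-b_m$.
\end{proof}

\begin{theorem}\label{thm:single}
Kao and Tate's algorithm for single pair selection is optimal, and its expected
profit satisfies $n-14<P_n(1)\le n-1$. In particular, the expected profit is
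$n-O(1)$ and is within $13$ of the off-line optimum.
\end{theorem}

\begin{proof}
By \eqref{eq:score}, we may value item $i$ at $(n+1)Y_i$. The variables
$Y_i,\ldots,Y_n$ are independent of everything before step $i$. Backward
induction therefore shows that the best expected gain from step $i$ onward is
$R_n(i)$ if only the high selection remains, and $P_n(i)$ if both remain.
Indeed, the two terms in each maximum are the values of selecting and of
waiting, and a randomized move only averages them. The algorithm always takes
the larger term, so it is optimal.

No pair earns more than $n-1$, even off-line. It remains to find some on-line
strategy, possibly randomized, with expected profit greater than $n-14$. For
$n\le3$, selecting the first two items gives expected profit $0$, which
suffices. So let $n\ge4$.

At step $i$, draw a private number $\xi_i$ uniformly from $[0,1]$ and set
\[ U_i=\frac{x_i-\xi_i}{i}. \]
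The $U_i$ are independent and uniform on $[0,1]$. Both $U_i$ and $Y_i$ lie in
the interval $[\frac{x_i-1}{i},\frac{x_i}{i}]$, so $|U_i-Y_i|\le1/i$.

Skip the first $\lfloor n/3\rfloor$ items, and apply the rule of
Lemma~\ref{lem:uniform} to the remaining $m=\lceil2n/3\rceil\ge3$ numbers
$U_i$. Then $h>\ell\ge(n+1)/3$ and $m+2>2(n+1)/3$, whence
\[
 E[Y_h-Y_\ell]\ \ge\ E[U_h-U_\ell]-\frac{6}{n+1}
 \ >\ 1-\frac{9}{n+1}-\frac{6}{n+1}.
\]
By \eqref{eq:score}, the expected profit exceeds $(n+1)-15=n-14$.
\end{proof}

\section{Multiple Low/High Selection}
\label{sec:multiple}

Let $s_i=1$ if the player holds an unmatched low selection after step $i$, and
let $s_i=0$ otherwise. Legal sequences of selections correspond exactly to
vectors $(s_1,\ldots,s_{n-1})\in\{0,1\}^{n-1}$, with one pair for each maximal
run of ones. For any numbers $v_1,\ldots,v_n$, telescoping gives
\begin{equation}\label{eq:tele}
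 \sum_j(v_{h_j}-v_{\ell_j})=\sum_{i=1}^{n-1}s_i\,(v_{i+1}-v_i).
\end{equation}
We write $z^+$ for $\max\{z,0\}$.

\subsection{Off-line Analysis}

For comparison we include the off-line value, computed in~\cite{KT}.

\begin{lemma}\label{lem:off}
The optimal off-line expected profit is $(n^2-1)/6$.
\end{lemma}

\begin{proof}
By \eqref{eq:tele}, the best possible profit is $\sum_{i<n}(r_{i+1}-r_i)^+$.
The set $\{r_i,r_{i+1}\}$ is a uniform two-element subset of $\{1,\ldots,n\}$,
so Lemma~\ref{lem:gaps} gives $E|r_{i+1}-r_i|=(n+1)/3$. By symmetry, each of
the $n-1$ terms has mean $(n+1)/6$.
\end{proof}

\subsection{On-line Analysis and Optimality}

Kao and Tate's algorithm $\OP$ acts as follows at each step $i<n$. If it holds
nothing and $Y_i<\frac12$, it makes a low selection. If it holds a low
selection and $Y_i>\frac12$, it makes a high selection. Otherwise it waits. At
step $n$ it completes any unfinished pair.

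Let $O_q$ be the sum of the reciprocals of the odd positive integers up to $q$.
In terms of harmonic numbers, $O_q=H_q-\frac12H_{\lfloor q/2\rfloor}$.

\begin{theorem}\label{thm:multi}
Algorithm $\OP$ is optimal for multiple pair selection. Its expected profit is
\[ \frac{n+1}{8}\,(n-O_{n-1}-O_n)=\frac{n^2}{8}-\Theta(n\log n). \]
\end{theorem}

\begin{proof}
For any on-line strategy, $Y_{i+1}$ is independent of $s_i$ and has mean
$\frac12$. Hence \eqref{eq:score} and \eqref{eq:tele} give
\[
 E[\text{profit}]=(n+1)\sum_{i=1}^{n-1}E\bigl[s_i(\tfrac12-Y_i)\bigr]
 \le(n+1)\sum_{i=1}^{n-1}E\bigl[(\tfrac12-Y_i)^+\bigr].
\]
Algorithm $\OP$ has $s_i=1$ whenever $Y_i<\frac12$ and $s_i=0$ whenever
$Y_i>\frac12$. It therefore attains equality, and so is optimal.

To evaluate the bound, let $o_i$ be the odd member of $\{i,i+1\}$. Then
\[
 E\bigl[(\tfrac12-Y_i)^+\bigr]
 =\frac{1}{2i(i+1)}\sum_{x=1}^{i}(i+1-2x)^+
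 =\frac{\lfloor i^2/4\rfloor}{2i(i+1)}
 =\frac18\Bigl(1-\frac1{o_i}\Bigr).
\]
In $\sum_{i<n}1/o_i$, the odd $i$ contribute $O_{n-1}$ and the even $i$
contribute $O_n-1$. This gives the exact formula, and the asymptotic form
follows from $O_q=\frac12\ln q+O(1)$.
\end{proof}

Written with harmonic numbers, the factor $n-O_{n-1}-O_n$ equals
$n+H_{(n-2)/2}-2H_{n-1}$ for even $n$ and $n+H_{(n-1)/2}-2H_n+1/n$ for odd $n$,
as in~\cite{KT}. By Lemma~\ref{lem:off}, the ratio of on-line to off-line
expected profit tends to $3/4$.

\section{Conclusion}

Both theorems of Kao and Tate follow quickly once final ranks are replaced by
the independent variables $Y_i$. With many pairs, each unit of time can be
optimized separately. With one pair, the $Y_i$ are close enough to uniform that
an elementary threshold rule loses only a constant. We chose the thresholds and
the waiting time to keep the arithmetic short, and we do not claim that the
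constant $14$ is sharp.

\appendix
\section{Proof of the Expected Profit Formula}
\label{app}

Here we prove \eqref{eq:score}, starting from a familiar symmetry.

\begin{lemma}\label{lem:gaps}
Let $c_1<\cdots<c_i$ be a uniformly random $i$-element subset of
$\{1,\ldots,n\}$. Then $E[c_x]=\frac{n+1}{i+1}\,x$ for $1\le x\le i$.
\end{lemma}

\begin{proof}
Put $c_0=0$ and $c_{i+1}=n+1$. The sequence of gaps $c_k-c_{k-1}$ is uniform
over all sequences of $i+1$ positive integers with sum $n+1$. By symmetry each
gap has mean $\frac{n+1}{i+1}$, and $c_x$ is the sum of the first $x$ gaps.
\end{proof}

\begin{lemma}
Every on-line strategy satisfies \eqref{eq:score}.
\end{lemma}

\begin{proof}
Given $x_1,\ldots,x_i$, that is, given the relative order of the first $i$
items, the set $\{r_1,\ldots,r_i\}$ is a uniform $i$-element subset of
$\{1,\ldots,n\}$, and $r_i$ is its $x_i$th smallest element. By
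Lemma~\ref{lem:gaps}, $E[r_i\mid x_1,\ldots,x_i]=(n+1)Y_i$.

Let $d_i$ be $1$, $-1$, or $0$ according as item $i$ is a high selection, a low
selection, or neither. This is a function of $x_1,\ldots,x_i$ and the player's
private random numbers, and the latter are independent of the input. Hence
$E[d_ir_i]=(n+1)E[d_iY_i]$. The profit is $\sum_i d_ir_i$, so summing over $i$
proves \eqref{eq:score}.
\end{proof}

\end{document}
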